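\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[Recurrence in dissipative lattice systems]{Periodic and recurrent orbits of dissipative lattice systems in dimensions three and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Slijep\v{c}evi\'{c} proved that formally gradient dynamics on $\Z^N$, $N\le 2$, has no periodic orbits, that all its $\omega$-limit sets contain equilibria, and that its minimal sets and invariant measures are carried by equilibria. We determine in which dimensions each of these claims holds. We show that gradient and damped lattice equations with finite range pair interactions have no periodic orbits in any dimension, in contrast with reaction-diffusion equations. The other claims fail for every $N\ge3$, even for the scalar, translation invariant Frenkel-Kontorova model: we construct a smooth periodic potential for which this model has a compact minimal set without equilibria.
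\end{abstract}

\maketitle

\section{Introduction}

We consider the evolution of configurations $u:\Z^N\to\R^M$ which descend the gradient of a divergent energy. The basic example is the scalar Frenkel-Kontorova (FK) model
\begin{equation}
\partial_tu(\alpha)=\triangle u(\alpha)-V'(u(\alpha)),\qquad\alpha\in\Z^N, \label{FK}
\end{equation}
where $\triangle$ is the discrete Laplacian and $V$ is smooth and periodic. Energy is dissipated at every moving site, but it can be replaced from infinity. The question is which kinds of recurrent motion this supply can sustain.

Slijep\v{c}evi\'{c} \cite{S13} introduced an axiomatic class containing \eqref{FK}, the Lattice Extended Dissipative Systems (Lattice EDS). His main theorem \cite[Theorem 4]{S13} says that for a bounded Lattice EDS on a compact space, in dimension $N=1$ or $2$:
\begin{description}
\item[(i)] every periodic orbit is stationary;
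\item[(ii)] every $\omega$-limit set meets the set of equilibria;
\item[(iii)] every uniformly recurrent point is an equilibrium;
\item[(iv)] every minimal set is a single equilibrium;
\item[(v)] every invariant probability measure is carried by equilibria.
\end{description}
This extends the one-dimensional results of \cite{S00}, and parallels the theory of Gallay and Slijep\v{c}evi\'{c} for partial differential equations \cite{GS01,GS15}; see \cite{P17} for a survey of related questions. For $N\ge3$, time-periodic solutions of equations $\partial_tu=\Delta u+F(x,u)$ on $\R^N$ were constructed in \cite{GS01}, with $F$ depending explicitly on $x$. It is stated in \cite{S13}, without proof, that these examples can be adapted to lattices, so that (i)--(v) would all fail together.

We show that for lattice equations of motion the situation is different. In Section \ref{s:per} we prove that (i) holds \emph{in every dimension} (Theorem \ref{t:per}). This covers the first and second order models of \cite{S13}, and allows the potentials to depend on the site. Thus the examples of \cite{GS01} have no counterpart among these equations. The reason is that on a lattice the flux over one period is bounded by the dissipation itself, while the axioms bound it only by the square root of the dissipation.

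Periodic orbits therefore cannot decide (ii)--(v). Our second result is that these four claims \emph{fail for all $N\ge3$, already for \eqref{FK}} (Theorem \ref{t:rec}). The equation is scalar, order preserving and translation invariant, with linear nearest-neighbour coupling. We know of no earlier example of a bounded solution of such an equation, on a lattice or on $\R^N$, whose $\omega$-limit set contains no equilibrium.

The example is a clockwork. In Section \ref{s:tree} we study a binary tree of rotors joined by long wires, in which each rotor is driven by two children turning at half its speed. The total dissipation is finite, and a constant torque applied at infinity pays for it. In Section \ref{s:embed} we realize the tree inside \eqref{FK} on $\Z^3$; the role of a site is encoded by the interval in which its value lies. In Sections \ref{s:lin} and \ref{s:rec} we correct the resulting approximate solution to an exact one. Three lemmas used for the embedding are proved in the Appendix.

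Several ingredients are classical. Transient trees in $\Z^3$ and flows of finite energy come from the theory of electrical networks \cite{DS84,L83}. Decoupling sites by a stiff potential is the idea of the anti-integrable limit \cite{AA90,MA94}. That order-related systems can contain complicated unstable dynamics goes back to Smale \cite{Sm76}.

\section{Notation and a resolvent bound}

Lattice points are denoted by $\alpha,\beta$, the $\ell^1$ norm by $|\alpha|$, and the indicator of a point by $\delta_\alpha$. We write $Au(\alpha)=\sum_{|\beta-\alpha|=1}u(\beta)$, so that $\triangle=A-2N$. Sets of configurations carry the product topology.

Recall that a bounded Lattice EDS is a semiflow with a bounded energy density $e\ge0$, a dissipation $d\ge0$ and a flux $f$, depending continuously on the state, such that
\[
\partial_te=-d+\operatorname{div}f,\qquad |f|^2\le Cd,
\]
and $d\equiv0$ only at equilibria. For \eqref{FK} with $V\ge0$ one takes $e=\frac12|\nabla u|^2+V(u)$, $d=(\partial_tu)^2$ and $f=\partial_tu\,\nabla^*u$. Here $\nabla$ and $\operatorname{div}$ use backward differences, and $\nabla^*$ forward differences.

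Let $\cW$ be the Banach algebra of functions
\[
g(s)=\sum_{\nu\in\Z[1/2]}\hat g(\nu)e^{i\nu s},\qquad\|g\|=\sum_\nu|\hat g(\nu)|<\infty .
\]
A Fourier multiplier acts on $\cW$ with norm equal to the supremum of its modulus. Elements of $\cW$ extend continuously to the dyadic solenoid $\Sigma$, the compact dual group of $\Z[1/2]$. The translations in $s$ extend to a flow on $\Sigma$ whose forward orbits are all dense.

We use the following form of the Combes-Thomas estimate \cite{CT73}.

\begin{lemma}\label{l:CT}
For each $\delta>0$ there is $\gamma>0$ with the following property. If $q:\Z^3\to\R$ is bounded, $\beta\in\Z^3$, $\xi\in\R$ and $|\xi|\ge\delta$, then $(i\xi+q-A)^{-1}$ has norm at most $2/|\xi|$ with respect to $\|e^{\gamma|\cdot-\beta|}u\|_{\ell^2}$.
\end{lemma}

\begin{proof}
Without the weight the norm is at most $1/|\xi|$, by self-adjointness. Conjugation by the weight changes $A$ by an operator of norm at most $6(e^\gamma-1)$, which we make smaller than $\delta/2$.
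\end{proof}

\section{Absence of periodic orbits in all dimensions}\label{s:per}

Let $N,M\ge1$ be arbitrary, and consider
\begin{equation}
\lambda\partial_{tt}u(\alpha)+\Gamma\partial_tu(\alpha)=-\nabla V_\alpha(u(\alpha))-\sum_{0<|\beta-\alpha|\le r}\nabla_1L_{\alpha\beta}(u(\alpha),u(\beta)). \label{gen}
\end{equation}
Here $\lambda\ge0$, the matrix $\Gamma$ has positive definite symmetric part, the potentials are $C^2$, and $L_{\alpha\beta}(x,y)=L_{\beta\alpha}(y,x)$. We consider solutions with the following property:
\begin{description}
\item[(B)] On each bounded time interval, the first and second derivatives of $L_{\alpha\beta}$ at $(u(\alpha,t),u(\beta,t))$ are bounded uniformly in $\alpha,\beta$.
\end{description}
This includes all the examples of \cite[Section 4]{S13} on their state spaces. For the complex Ginzburg-Landau equation, written as there in the rotating frame, $\Gamma$ is multiplication by a complex number with positive real part.

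To include orbits in quotient spaces, we call $u$ \emph{periodic} with period $T>0$ if $u(\alpha,t+T)=u(\alpha,t)+k_\alpha$, where $k_\alpha\in\Z^M$, $V_\alpha$ is invariant under translation by $k_\alpha$, and $L_{\alpha\beta}$ is invariant under translation by $(k_\alpha,k_\beta)$. The case $k_\alpha\equiv0$ imposes no condition on the potentials.

\begin{theorem}\label{t:per}
In any dimension $N$, every periodic solution of \eqref{gen} satisfying (B) is stationary.
\end{theorem}

\begin{proof}
Write $\dot u_\alpha=\partial_tu(\alpha)$, and set
\[
d_\alpha=\int_0^T\Gamma\dot u_\alpha\cdot\dot u_\alpha\,dt,\qquad l_\alpha=\int_0^T|\dot u_\alpha|\,dt,\qquad F_{\alpha\beta}=-\int_0^T\nabla_1L_{\alpha\beta}\cdot\dot u_\alpha\,dt .
\]
Constants may depend on $T$ and on the solution. By the Cauchy-Schwarz inequality, $l_\alpha^2\le Cd_\alpha$. We multiply \eqref{gen} by $\dot u_\alpha$ and integrate, and we also integrate $\frac{d}{dt}L_{\alpha\beta}$. Periodicity gives
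\begin{equation}
d_\alpha=\sum_\beta F_{\alpha\beta},\qquad F_{\alpha\beta}=-F_{\beta\alpha}. \label{bal}
\end{equation}
As $|F_{\alpha\beta}|\le Cl_\alpha\le Cd_\alpha^{1/2}$, the numbers $d_\alpha$ are bounded.

By (B), $\nabla_1L_{\alpha\beta}$ differs on $[0,T]$ from its initial value by at most $C(l_\alpha+l_\beta)$. The initial value contributes at most $C|k_\alpha|$ to $F_{\alpha\beta}$, and $|k_\alpha|\le|k_\alpha|^2\le Cl_\alpha^2$ because $k_\alpha$ is an integer vector. Hence
\[
|F_{\alpha\beta}|\le Cl_\alpha(l_\alpha+l_\beta)\le C(d_\alpha+d_\beta).
\]
Let $\phi_\alpha=e^{-\varepsilon|\alpha|}$, $0<\varepsilon\le1$. From \eqref{bal},
\[
\sum_\alpha\phi_\alpha d_\alpha=\frac12\sum_{\alpha,\beta}(\phi_\alpha-\phi_\beta)F_{\alpha\beta}\le C\varepsilon\sum_\alpha\phi_\alpha d_\alpha<\infty,
\]
with $C$ independent of $\varepsilon$. For small $\varepsilon$ this forces $d_\alpha\equiv0$.
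\end{proof}

\begin{remark}
The axioms of a Lattice EDS alone do not imply Theorem \ref{t:per}. For $N\ge3$ let $G>0$ solve $-\triangle G=\delta_0$. Assign to every point of a rotating circle the functions $e=0$, $f=-\nabla^*\log G$, $d=-\triangle\log G$. The ratios $\rho_\beta=G(\beta)/G(\alpha)$, $|\beta-\alpha|=1$, lie in $[1/(2N),2N]$. So $d(\alpha)\ge\sum_\beta(\rho_\beta-1-\log\rho_\beta)\ge c|f(\alpha)|^2$ and $d(0)>0$, and the axioms hold.
\end{remark}

\section{The energy flow on a tree}\label{s:tree}

From now on $D$ is a large integer, which will be chosen last, and
\[
\tau=1/D,\qquad\eta=2^{-1/4}.
\]
Positive constants $c,C$ do not depend on $D$.

\subsection{The network}
Consider the infinite binary tree with root $o$. A vertex $v$ has generation $|v|$, two children denoted by $v^+$, and, if $v\ne o$, a parent $v^-$. Suppose that for $v\neq o$ we are given integers
\begin{equation}
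\ell_v\in4\Z,\qquad cD\le\ell_v\le CD\,2^{3|v|/4}=CD(2\eta)^{|v|}. \label{len}
\end{equation}
Each vertex carries a complex variable $\zeta_v$. Each $v\ne o$ also carries a \emph{wire} of complex variables $f_v(1),\dots,f_v(\ell_v)$. With the conventions $f_v(0)=\zeta_{v^-}$ and $f_v(\ell_v+1)=(1+i\tau)\zeta_v^2$, the formal energy is
\[
E=\tfrac14(|\zeta_o|^2-1)^2+\sum_{v\ne o}\Big(\tfrac12|\zeta_{v^-}|^2+\tfrac12|\zeta_v|^4-\sum_{j=0}^{\ell_v}\re\overline{f_v(j)}f_v(j+1)\Big).
\]
We identify $\mathbb C$ with $\R^2$. The component of $\nabla E$ at $f_v(j)$ is $-f_v(j-1)-f_v(j+1)$, and at $\zeta_v$ it is
\begin{equation}
2|\zeta_v|^2\zeta_v-2(1-i\tau)\overline{\zeta_v}f_v(\ell_v)+\sum_{v^+}(\zeta_v-f_{v^+}(1)). \label{grad}
\end{equation}
At the root the first two terms are replaced by $(|\zeta_o|^2-1)\zeta_o$.

Put $e_v(s)=\exp(i2^{-|v|}s)$, and let $U(s)$ be the configuration
\[
\zeta_v=e_v,\qquad f_v(j)=e_{v^-}\Big(\cos\frac{\pi j}2+(1+i\tau)\sin\frac{\pi j}2\Big).
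\]
As $e_v^2=e_{v^-}$ and $4\mid\ell_v$, this agrees with the conventions at $j=0,\ell_v+1$. The gradient vanishes on the wires. For $v\ne o$, \eqref{grad} equals $2i\tau e_v-2i\tau e_v=0$. Only a torque at the root remains:
\begin{equation}
\nabla E(U)=-F_0,\qquad F_0=2i\tau e_o\text{ at }\zeta_o,\quad F_0=0\text{ elsewhere}. \label{torque}
\end{equation}

\subsection{Reduction to on-site nonlinearities}
The terms of $E$ which are not quadratic form, at each vertex, a polynomial $P(Z)$ of degree four. Here $Z=(\zeta_v,f_v(\ell_v))\in\R^4$, or $Z=\zeta_o$ at the root. Powers of linear forms span all polynomials, so $P(Z)=\sum_ip_i(a_i\cdot Z)$. The finitely many vectors $a_i$ do not depend on $\tau$, and the $p_i$ are polynomials in one variable with coefficients affine in $\tau$. We use the same representation at all $v\ne o$. We add real variables $z_i,m_i$ at each vertex, and replace $P$ by
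\[
\sum_i\big(p_i(z_i)+m_i(a_i\cdot Z-z_i)\big).
\]
We extend $U$ by $z_i=a_i\cdot Z$, $m_i=p_i'(z_i)$. Then \eqref{torque} still holds. We keep the notation $E,U$ for the extended objects.

Let $\cN$ be the set of all real coordinates, called sites, and $\cN_v$ the set of those carried by $v$. Sites which are not on wires are called \emph{terminals}, and $\Pi$ denotes multiplication by the indicator of the wires. For $f:\cN\to\R$ we now have
\begin{equation}
\nabla E(f)=H_\cN f+p'(f),\qquad\nabla^2E(U)=H_\cN+B. \label{onsite}
\end{equation}
Here $H_\cN$ is a symmetric matrix whose entries do not involve $\tau$. The term $p'(f)$ equals $p_i'(z_i)$ at the terminals $z_i$ and zero elsewhere, and $B(s)=p''(U(s))$ is diagonal.

\subsection{The linearized network}
For $f:\cN\to\cW$ define
\[
|f|_\infty=\sup_v\eta^{-|v|}\max_{j\in\cN_v}\|f(j)\|,\qquad|f|_1=\sup_v\eta^{-|v|}\sum_{j\in\cN_v}\|f(j)\| .
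\]
The speed at which friction in the wires balances the torque will be
\[
\Omega=2\tau/S,\qquad S=\sum_{v\ne o}4^{1-|v|}\ell_v .
\]
By \eqref{len}, $cD\le S\le CD$, so $c\tau^2\le\Omega\le C\tau^2$. We say that the mode $e^{i\nu s}$ has \emph{frequency} $\xi=\Omega\nu$. Primes on functions of $s$ denote $d/ds$. For $b\in\cW$ let
\[
\cM(f,b)=\Omega\Pi f'+(H_\cN+B)f+b\,\Pi U' .
\]

\begin{proposition}\label{p:tree}
Let $0<\delta\le1/2$ and let $D$ be large. To each real $F$ with $|F|_1<\infty$ and frequencies in $[-\delta,\delta]$ one can linearly assign a real pair $(f,b)$, with frequencies of modulus at most $\delta+C\Omega$, so that
\[
|f|_\infty+|\Omega f'|_1+D\|b\|\le C|F|_1,\qquad|\cM(f,b)-F|_1\le C\tau|F|_1 .
\]
For $F=F_0$ we have $b=\Omega$ and $|\Omega f'|_1\le C\tau^2$. The constants do not depend on $\delta$.
\end{proposition}

\begin{proof}
\textbf{Step 1: rotating frames.} The equations at $m_i$ and $z_i$ determine the variations of $z_i$ and $m_i$, in that order, from the variation of $Z$. Substituting them, we return to the original variables. The coefficients involved are trigonometric polynomials in $2^{-|v|}s$ of bounded degree and size, so norms change by a bounded factor and frequencies by $O(\Omega)$.

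We write the variations of $\zeta_v$ and $f_v(j)$ as $e_vx_v$ and $e_{v^-}y_v(j)$, and divide the corresponding equations by $e_v$ and $e_{v^-}$. We discard the derivatives of these factors, at a cost of at most $C\Omega\sup_v(2^{-|v|}\ell_v)|f|_\infty\le C\tau|f|_\infty$ in the norm $|\cdot|_1$. We also put $\tau=0$ in the Hessian and in $U'$, at a cost of at most $C\tau(|f|_\infty+D\|b\|)$.

We solve the remaining equations exactly. Let $M_\xi$ be the operator with components
\[
i\xi y_v(j)-y_v(j-1)-y_v(j+1),\qquad 6x_v-2y_v(\ell_v)-\sum_{v^+}y_{v^+}(1)\quad(v\ne o),
\]
and $2x_o-\sum_{o^+}y_{o^+}(1)$ at the root, where $y_v(0)=x_{v^-}$ and $y_v(\ell_v+1)=2x_v$. Then $M_\xi=M_0+i\xi\Pi$, and $M_0$ is real and symmetric. It annihilates the vector
\[
\Phi:\qquad x_v=2^{-|v|},\quad y_v(j)=2^{1-|v|}\Big(\cos\frac{\pi j}2+\sin\frac{\pi j}2\Big),
\]
for which $|\Pi\Phi|_1\le CD$ and $\sum(\Pi\Phi)^2=S$. By \eqref{grad}, the real and imaginary parts of the unknown decouple. We expand each of them in a Fourier series, and again write $F$ for the corresponding part of the source. At frequency $\xi$, $|\xi|\le1$, the two problems are respectively
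\begin{align}
M_\xi Y+2x_o\delta_o&=F, \label{radial}\\
M_\xi Y+b\,\Pi\Phi&=F, \label{angular}
\end{align}
where $Y=(x,y)$. All the multipliers below are conjugated when $\xi$ changes sign, so they preserve real functions.

\textbf{Step 2: the wires.} Put $\xi=2\sinh\sigma$ and $P_j=(e^{j\sigma}-(-1)^je^{-j\sigma})/(2\cosh\sigma)$. The tridiagonal matrix of size $\ell$ with diagonal $i\xi$ and off-diagonal $-1$ has determinant $i^\ell P_{\ell+1}$. For $4\mid\ell$ we have $P_{\ell+1}=\cosh((\ell+1)\sigma)/\cosh\sigma\ge1$, and the inverse is the symmetric matrix
\[
K(j,k)=i^{j-k-1}P_jP_{\ell+1-k}/P_{\ell+1},\qquad j\le k .
\]
Thus $K(1,1)=K(\ell,\ell)$ is purely imaginary, $0<K(1,\ell)\le1$, and
\begin{equation}
|K(j,k)|\le2e^{-|\sigma||j-k|},\qquad|\xi|\sum_j|K(j,k)|\le C. \label{wire}
\end{equation}

\textbf{Step 3: the vertices.} After eliminating the wires, the equation at $v\ne o$ reads
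\begin{equation}
(6+it_v)x_v-2S_vx_{v^-}-2\sum_{v^+}S_{v^+}x_{v^+}=\tilde F_v . \label{vertex}
\end{equation}
Here $t_v(\xi)$ is real, $0<S_v(\xi)\le1$, and $\|\tilde F_v\|\le C\eta^{|v|}|F|_1$. After division by $6+it_v$, the off-diagonal terms have norm at most $(\rho^{-1}+2\rho)/3$ with respect to $\sup_v\rho^{-|v|}\|x_v\|$. This is less than $1$ whenever $1/2<\rho<1$. In \eqref{radial} the root equation is $(4+it_o)x_o-2\sum S_{o^+}x_{o^+}=\tilde F_o$, and the corresponding bound is $\rho$. Taking $\rho=\eta$ and using \eqref{wire}, we solve \eqref{radial} with
\begin{equation}
|Y|_\infty+|\Omega Y'|_1\le C|F|_1. \label{Ybound}
\end{equation}
In the same way, imposing $x_o=0$ in place of the root equation, we find $Y^F$ satisfying \eqref{Ybound} and
\[
M_\xi Y^F=F+t^F\delta_o,\qquad\|t^F\|\le C|F|_1 .
\]

\textbf{Step 4: the root.} For fixed $\xi$, apply the last construction to the source $\Pi\Phi$. We get $Y^\Phi$ and a number $g(\xi)$ with
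\[
M_\xi Y^\Phi=\Pi\Phi-g\delta_o,\qquad|Y^\Phi|_\infty+|\xi||Y^\Phi|_1\le CD .
\]
The vector $h=\Phi-i\xi Y^\Phi$ has root value $1$ and satisfies $M_\xi h=i\xi g\delta_o$. Step 3 with $\rho=3/5$, together with uniqueness for $\rho=\eta$, shows that $|h|\le C(3/5)^{|v|}$ on $\cN_v$ and that $|\xi||h|_1\le C$.

Pair the equation for $h$ with $\bar h$ over the first $n$ generations, and take imaginary parts. The boundary terms are $O(2^n(3/5)^{2n})$ and tend to zero. Hence
\[
\re g(\xi)=\sum|\Pi h|^2
\]
for $\xi\ne0$. For $\xi=0$, pair the equation for $Y^\Phi$ with $\Phi$. The boundary terms are $O(\eta^n)$, so $g(0)=S$, which is the same formula. On a wire of the first generation $h(0)=1$, and the wire equation gives $|h(j)|^2+|h(j+1)|^2\ge(1+|\xi|)^{-2j}$. Therefore
\[
|g(\xi)|\ge c\min(D,1/|\xi|).
\]
We now solve \eqref{angular} by
\begin{align*}
b&=-t^F/g,&Y&=Y^F-bY^\Phi&&\text{if }|\xi|D\le1,\\
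b&=0,&Y&=Y^F-t^Fh/(i\xi g)&&\text{if }|\xi|D>1.
\end{align*}
Summing over the frequencies of $t^F$, we obtain \eqref{Ybound} and $D\|b\|\le C|F|_1$.

Finally, for $F_0$ the source is $0$ in \eqref{radial} and the constant $2\tau\delta_o$ in \eqref{angular}. Thus $t^F=-2\tau$, $b=2\tau/S=\Omega$, and $Y$ does not depend on $s$. Only the rotating factors contribute to $f'$, so $|\Omega f'|_1\le C\tau|f|_\infty\le C\tau^2$.
\end{proof}

\section{Embedding the tree in the lattice}\label{s:embed}

\subsection{The drawing}
A complex wire consists of two real ones, so we draw each edge of the tree twice. This is where three dimensions are needed. Lemmas \ref{l:draw}, \ref{l:junction} and \ref{l:label} are proved in the Appendix.

\begin{lemma}\label{l:draw}
There is $n_0\in4\mathbb N$ such that, for arbitrarily large $D$, the tree can be drawn in $\Z^3$ as follows. Each $v\ne o$ is joined to $v^-$ by two polygonal strands of equal length at most $CD2^{3|v|/4}$. Each strand consists of $n_0$ axis-parallel segments with endpoints in $4\Z^3$. Each of these segments has length at least $cD2^{|v|/4}$, and is at least that far from all segments with which it has no common endpoint. Segments with a common endpoint leave it in different directions.
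\end{lemma}

We call the endpoints of segments \emph{junctions}. Around each junction we reserve a translate of the cube $[-R,R]^3$, with $R$ fixed below. The lattice points of the two strands leading to $v$ which lie outside the cubes will carry the real and imaginary parts of $f_v$. Their number $\ell_v$ on each strand satisfies \eqref{len}. The terminals of $v$ will lie in the cube at $v$.

The \emph{contacts} of a junction are its terminals, if any, and the nearest wire site on each segment ending there. Then
\[
H_\cN=H_0+\sum_{\text{junctions}}Q,
\]
where $-H_0$ is the adjacency matrix of wire sites within segments, and each $Q$ is a symmetric matrix indexed by the contacts of a junction. At a junction which is not a vertex, $Q$ just joins the two contacts by the entry $-1$. There are finitely many \emph{types} of junctions, given by the directions of the segments and by $Q$. They do not depend on $D$.

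\subsection{A single junction}
Let $\kappa$ be large, and let $A_2$ be the adjacency operator of $\Z^2$. Let $\psi$ and $\chi$ be the positive multiples of $(\kappa-A_2)^{-1}\delta_0$ and $(\kappa-2-A_2)^{-1}\delta_0$ with $\sum\psi^2=1$ and $\chi(0)=1$. Put $\mu=A_2\psi(0)/\psi(0)$. By the Neumann series, as $\kappa\to\infty$ we have $\mu\to0$, and $\psi,\chi\to\delta_0$ in $\ell^1$ with any fixed exponential weight.

For a wire site $j$, let $\Psi_j$ and $X_j$ be the copies of $\psi$ and $\chi$ centred at $j$ in the plane orthogonal to its segment, extended by zero. For a terminal let $\Psi_j=\delta_j$. We write $\Psi f=\sum_jf(j)\Psi_j$.

The \emph{local model} of a type has a single junction at the origin, with infinite wires $\{ne:n>R\}$ in the given directions $e$. Its cube contains the terminals and a further set $I$ of \emph{interior sites}. All remaining sites of $\Z^3$ are \emph{walls}. We set
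\begin{equation}
H=q-A,\qquad q=\mu\text{ on wires},\quad q=0\text{ on terminals},\quad q=\kappa\text{ on walls}, \label{H}
\end{equation}
and the values of $q$ on $I$ are free. The walls are not perfect insulators, but the next lemma says that their static effect can be compensated exactly.

\begin{lemma}\label{l:junction}
One can choose $R$, and for each type the terminals, the set $I$, and a compact set of values of $q|_I$ on which the block $H_{II}$ is invertible, so that the following holds for all large $\kappa$. For some $q|_I$ in this compact set there are functions $k_j=O(e^{-|\alpha|})$, indexed by the contacts and vanishing at terminals, such that for all bounded $f$ on the wires and terminals
\begin{equation}
H\Big(\Psi f+\sum_{j}f(j)k_j\Big)=\Psi(H_0+Q)f. \label{inter}
\end{equation}
\end{lemma}

The next lemma will allow the value of the solution at a site to determine the equation at that site.

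\begin{lemma}\label{l:label}
For large $\kappa$, the sites of the local models can be given integer labels $n(\alpha)$ from a finite set, with the following properties. Wires have label $1$, all but finitely many walls have label $0$, and every other label occurs at just one site of one model. There are numbers $q_n,h_n$, with $h_0=0$, and in each model a function $\bar u=\sum_jX_j+O(e^{-|\alpha|})$, such that
\[
q(\alpha)=q_{n(\alpha)},\qquad H\bar u(\alpha)=h_{n(\alpha)},\qquad|\bar u(\alpha)-n(\alpha)|\le1/5,
\]
and $\bar u(\alpha)=n(\alpha)$ at terminals.
\end{lemma}

\subsection{The whole lattice}
We copy the terminals, interior sites, values of $q$ and labels of the appropriate model to each junction of the drawing. All wires receive label $1$, and all remaining sites are walls with label $0$. Now $\cN\subset\Z^3$, and \eqref{H} defines $H$ on the whole lattice.

Let $\mathcal Y$ be the Banach space of real $G:\Z^3\to\cW$ with finite norm
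\[
\|G\|_{\mathcal Y}=\sup_\alpha\|G(\alpha)\|+\sup_v\eta^{-|v|}\sum_\alpha\frac{\|G(\alpha)\|}{(1+\operatorname{dist}(\alpha,\cN_v))^{12}} .
\]
A kernel bounded by $Ce^{-\gamma|\alpha-\beta|}$ acts on $\mathcal Y$ with a bound independent of $D$. Also
\begin{equation}
|F|_1\le\|F\|_{\mathcal Y}\le C|F|_1\qquad\text{if $F$ is supported on }\cN. \label{norms}
\end{equation}
Indeed, unless $\tilde v$ is $v$ or its parent, child or sibling, the sets $\cN_v$ and $\cN_{\tilde v}$ are at distance at least $c2^{\max(|v|,|\tilde v|)/4}$, and $\sum_{\tilde v}2^{-3\max(|v|,|\tilde v|)}\le C2^{-|v|}$.

\begin{proposition}\label{p:embed}
Fix $\kappa$ sufficiently large. For all large $D$ as in Lemma \ref{l:draw} the following hold, and the linear maps involved do not depend on $s$.
\begin{description}
\item[(a)] There is a linear map $J$ from functions on $\cN$ to functions on $\Z^3$, bounded by $C$ in the supremum norm, such that $Jf=f$ at terminals and
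\begin{gather*}
\|Jf\|_{\mathcal Y}+\|\Psi f\|_{\mathcal Y}\le C|f|_1,\qquad\|(J-\Psi\Pi)f\|_{\mathcal Y}\le C|f|_\infty,\\
\|(HJ-\Psi H_\cN)f\|_{\mathcal Y}\le Ce^{-cD}\sup_j\|f(j)\| .
\end{gather*}
\item[(b)] Each $G\in\mathcal Y$ is uniquely of the form $G=Hz+\Psi F$ with $z,F$ bounded and $z=0$ on $\cN$. Moreover $\|z\|_{\mathcal Y}+|F|_1\le C\|G\|_{\mathcal Y}$.
\item[(c)] There is $\bar u:\Z^3\to\R$ with $|\bar u(\alpha)-n(\alpha)|\le1/4$, equal to $n(\alpha)$ at terminals, such that $\|H\bar u-h_{n(\cdot)}\|_{\mathcal Y}\le Ce^{-cD}$.
\end{description}
\end{proposition}

\begin{proof}
We begin with (b). Split a function $x$ into its parts on $\cN$, on the interior sites and on the walls, and compare the operators
\[
x\mapsto\Psi x_\cN+Hx_I+\kappa^{-1}Hx_W,\qquad x\mapsto x_\cN+Hx_I+x_W .
\]
We use the Banach algebra of kernels with norm $\sup_\alpha\sum_\beta e^{|\alpha-\beta|}|K(\alpha,\beta)|$. The second operator is block triangular. Its inverse is bounded in this algebra uniformly in $\kappa$ and $D$, because the blocks $H_{II}$ are uniformly invertible. The difference of the two operators tends to zero as $\kappa\to\infty$, uniformly in $D$. So for large $\kappa$ the first one has an inverse with kernel $O(e^{-|\alpha-\beta|})$. With \eqref{norms}, this gives (b). We now fix $\kappa$.

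Call a function \emph{negligible} if it is a sum, over all $v$ and $j\in\cN_v$, of terms bounded by $Ce^{-|\alpha-j|}$ and supported in $|\alpha-j|\ge cD2^{|v|/4}$. Such a function is dominated by the kernel $e^{-|\alpha-j|/2}$ applied to the function equal to $C\exp(-cD2^{|v|/4}/2)$ on $\cN_v$. By \eqref{len} and \eqref{norms}, its norm in $\mathcal Y$ is $O(e^{-cD})$.

For (a), let $\sup\|f(j)\|\le1$ and consider $\Psi f+\sum f(j)k_j$, where the sum is over all contacts and each $k_j$ is translated to its junction. The plane carrying $\Psi_j$ misses the cubes at both ends of the segment of $j$, and also the other segments ending there. So, within distance $cD2^{|v|/4}$ of $j\in\cN_v$, the potential $q$ on this plane is that of an isolated straight wire. Within a distance of the same order from a junction, $q$ is the potential of its local model. Thus $H\Psi_j$ and $Hk_j$ are given by the same formulas as in the local models, up to terms whose sum is negligible. Hence \eqref{inter} holds globally, with $H_\cN$ on the right, up to a negligible function. At terminals our function differs from $f$ by a negligible function, which we subtract to define $Jf$. The other bounds follow from \eqref{norms}, since each $\cN_v$ contains boundedly many contacts.

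For (c), add to $\sum_jX_j$ the translates of the exponentially decaying terms of Lemma \ref{l:label}, one for each junction. The same comparison shows that $H\bar u-h_{n(\cdot)}$ is negligible. We again correct the values at terminals by a negligible function.
\end{proof}

\section{Bounds for the linearized equation}\label{s:lin}

We extend $B$ by zero to $\Z^3$. For $w:\Z^3\to\cW$ and $b\in\cW$ let
\begin{gather*}
\cL(w,b)=\Omega w'+(H+B)w+b\,JU',\\
\|w\|_*=\sup_\alpha\|w(\alpha)\|+\|1_{\mathrm{terminals}}\,w\|_{\mathcal Y}+\|\Omega w'\|_{\mathcal Y}.
\end{gather*}
We invert $\cL$ approximately. At low frequencies the lattice behaves as the network, and at high frequencies different vertices hardly interact. Put $G_0=\Psi F_0$.

\begin{proposition}\label{p:lin}
For large $D$ there is a linear map $\cP:G\mapsto(w,b)$ on $\mathcal Y$, with real values, such that
\[
\|w\|_*+D\|b\|\le C\|G\|_{\mathcal Y},\qquad\|\cL\cP G-G\|_{\mathcal Y}\le\tfrac14\|G\|_{\mathcal Y}.
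\]
For $G=G_0$ we have $b=\Omega$ and $\|\Omega w'\|_{\mathcal Y}+\|\cL\cP G_0-G_0\|_{\mathcal Y}\le C\tau^2$.
\end{proposition}

\begin{proof}
We split $G$ into its parts with frequencies $|\xi|\le\delta$ and $|\xi|>\delta$. Neither part has a larger norm than $G$, and we treat them separately.

\textbf{The case $|\xi|\le\delta$.} Write $G=Hz+\Psi F$ by Proposition \ref{p:embed}, take $(f,b)$ from Proposition \ref{p:tree}, and set $w=z+Jf$. The bounds on $w$ and $b$ follow from these two propositions. As $w=f$ at terminals, we have $Bw=\Psi Bf$, and so
\begin{align*}
\cL(w,b)-G={}&\Psi(\cM(f,b)-F)+\Omega z'\\
&+(J-\Psi\Pi)(\Omega f'+bU')+(HJ-\Psi H_\cN)f .
\end{align*}
We have $\|\Omega z'\|_{\mathcal Y}\le\delta\|z\|_{\mathcal Y}$, $|\Omega f'|_\infty\le(\delta+C\Omega)|f|_\infty$ and $|U'|_\infty\le C$. The error is therefore at most $C(\delta+\tau)\|G\|_{\mathcal Y}$, with $C$ independent of $\delta$. We fix $\delta$ so that $C\delta\le1/8$.

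For large $D$ the function $G_0$ belongs to this case, with $z=0$ and $F=F_0$. Its stated bounds follow from the same formula and the last claim of Proposition \ref{p:tree}.

\textbf{The case $|\xi|>\delta$.} For $\beta\in\Z^3$ choose a nearest vertex $v=v(\beta)$, and let $B_v$ be the part of $B$ at the terminals of $v$. Define
\[
R_{\beta,\nu}(s)=(i\Omega\nu+H+B_v(s))^{-1}\delta_\beta,\qquad w=\sum_{\beta,\nu}\hat G(\beta,\nu)e^{i\nu s}R_{\beta,\nu},\qquad b=0 .
\]
The entries of $B_v$ are real trigonometric polynomials in $\theta=2^{-|v|}s$ of bounded degree and size. By Lemma \ref{l:CT} and the resolvent identity, $R_{\beta,\nu}(\alpha)$ and its first three $\theta$-derivatives are bounded by $C|\xi|^{-1}e^{-\gamma|\alpha-\beta|}$. Since they are $2\pi$-periodic in $\theta$,
\[
\|R_{\beta,\nu}(\alpha)\|+\|R'_{\beta,\nu}(\alpha)\|\le C|\xi|^{-1}e^{-\gamma|\alpha-\beta|}.
\]
It follows that $\|w\|_*\le C\|G\|_{\mathcal Y}$. The function $w$ is real, as $R_{\beta,-\nu}=\overline{R_{\beta,\nu}}$. Finally,
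\[
\cL(w,0)-G=\sum_{\beta,\nu}\hat G(\beta,\nu)e^{i\nu s}\big(\Omega R'_{\beta,\nu}+(B-B_{v(\beta)})R_{\beta,\nu}\big),
\]
and $B-B_{v(\beta)}$ is supported at distance at least $cD$ from $\beta$. This error is at most $C(\Omega+e^{-cD})\|G\|_{\mathcal Y}$. Taking $D$ large completes the proof.
\end{proof}

\section{Recurrent orbits in dimensions $N\ge3$}\label{s:rec}

\begin{theorem}\label{t:rec}
There is a $C^\infty$ potential $V\ge0$ of period $1$ with the following property. For every $N\ge3$, equation \eqref{FK} has a nonempty compact invariant set $\cK$ of uniformly bounded configurations, such that $\omega(u)=\cK$ for all $u\in\cK$ and $\cK$ contains no equilibrium.
\end{theorem}

\begin{proof}
It suffices to treat $N=3$, as solutions can be extended to be constant in the other directions. Fix $\Lambda$, independent of $D$, with $\sup|JU|+1\le\Lambda/12$. We first find $W=JU+w$ and a variable speed $b\in\cW$ such that
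\begin{equation}
bW'+HW+p'(W)+\Lambda(H\bar u-h_{n(\cdot)})=0. \label{hull}
\end{equation}
By \eqref{torque}, \eqref{onsite} and Proposition \ref{p:embed}, the function
\[
r=HJU+p'(JU)+\Lambda(H\bar u-h_{n(\cdot)})+G_0
\]
satisfies $\|r\|_{\mathcal Y}\le Ce^{-cD}$. Put $\mathcal Q(w)=p'(JU+w)-p'(JU)-Bw$. This is supported on terminals, where it is a polynomial in $w$ without constant or linear terms. Since $\cW$ is an algebra, on the unit ball of $\|\cdot\|_*$ we have
\[
\|\mathcal Q(w)-\mathcal Q(\tilde w)\|_{\mathcal Y}\le C(\|w\|_*+\|\tilde w\|_*)\|w-\tilde w\|_* .
\]
If $(w,b)=\cP G$, then \eqref{hull} is equivalent to
\begin{equation}
G=G_0-r-(\cL\cP G-G)-\frac{b-\Omega}{\Omega}\,\Omega w'-\mathcal Q(w). \label{fix}
\end{equation}
Consider the ball $\|G-G_0\|_{\mathcal Y}\le\tau^{3/2}$. As $D\Omega\ge c\tau$, the map $G\mapsto b/\Omega$ has norm at most $C/\tau$. On the ball, Proposition \ref{p:lin} thus gives
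\[
\|(b-\Omega)/\Omega\|\le C\tau^{1/2},\qquad\|\Omega w'\|_{\mathcal Y}\le C\tau^{3/2},\qquad\|w\|_*\le C\tau .
\]
Hence the right-hand side of \eqref{fix} lies within $\frac14\tau^{3/2}+C\tau^2$ of $G_0$, and its Lipschitz constant is at most $\frac14+C\tau^{1/2}$. We fix $D$ large. The contraction principle gives a solution of \eqref{hull} with $b\ge\Omega/2$ and $\sup|w|\le1/2$.

Let $s(t)$ solve $\dot s=b(s)$, and put $u(t)=\Lambda\bar u+W(s(t))$. Then $u(\alpha,t)$ always lies in the interval $|x-\Lambda n(\alpha)|\le\Lambda/3$. There are finitely many such intervals, and they are disjoint. On the interval with label $n$ we prescribe
\[
V'(x)=(q_n-6)x-\Lambda h_n+p_{(n)}'(x-\Lambda n),
\]
where $p_{(n)}=p_i$ if $n$ is the label of a terminal $z_i$, and $p_{(n)}=0$ otherwise. Since $\bar u(\alpha)=n(\alpha)$ at terminals, \eqref{hull} gives
\[
\triangle u-V'(u)=-Hu+\Lambda h_{n(\cdot)}-p'(W)=bW'=\partial_tu .
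\]
We choose a primitive on each interval, extend $V$ to a smooth function with some large period $T_0$, and add a constant so that $V\ge0$. Replacing $u$ by $u/T_0$ and $V$ by $T_0^{-2}V(T_0\,\cdot)$ makes the period equal to $1$; we suppress this rescaling.

The functions $W(\alpha)$, $W'(\alpha)$ and $b$ extend continuously to $\Sigma$, and \eqref{hull} holds there. So $\cK=\Lambda\bar u+W(\Sigma)$ is compact and uniformly bounded. Bounded solutions of \eqref{FK} are unique, so the solutions starting in $\cK$ are the images of the orbits in $\Sigma$, traversed with speed $b\ge\Omega/2$. Forward orbits are dense in $\Sigma$, hence $\omega(u)=\cK$ for all $u\in\cK$. If $\cK$ contained an equilibrium, it would then be a single point. This is impossible, because $|W(s)-\cos s|\le1/2$ at the terminal $\re\zeta_o$.
\end{proof}

We can now state the main theorem of \cite{S13} with the exact range of dimensions for each claim.

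\begin{theorem}\label{t:main}
Consider the bounded Lattice EDS on compact spaces which are generated by equations \eqref{gen} on $\Z^N$, and whose orbits satisfy (B). Claim (i) holds for all of them, for every $N\ge1$. Each of the claims (ii)--(v) holds for all of them if and only if $N\le2$. For $N\ge3$, all four fail for a single equation \eqref{FK}.
\end{theorem}

\begin{proof}
Claim (i) is Theorem \ref{t:per}, and (ii)--(v) for $N\le2$ are \cite[Theorem 4]{S13}. For $N\ge3$, the flow on $\cK$ is a bounded Lattice EDS on a compact space without equilibria. This contradicts (ii), and also (iv) as $\cK$ is minimal. Points of a compact minimal set are uniformly recurrent by Birkhoff's theorem, so (iii) fails. By the Krylov-Bogolyubov theorem $\cK$ carries an invariant probability measure, so (v) fails.
\end{proof}

\textbf{Discussion of other equations.} The potential in Theorem \ref{t:rec} is built for the purpose, and we make no claim that $\cK$ is stable. The proof does not decide (ii)--(v) for a prescribed potential such as the cosine. Nor does it apply to $\partial_tu=\Delta u-V'(u)$ on $\R^N$, where a solution cannot jump between the labelled intervals.

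\section{Appendix: Proofs of Lemmas \ref{l:draw}, \ref{l:junction}, \ref{l:label}}

\begin{proof}[Proof of Lemma \ref{l:draw}]
We first fix one finite drawing, the \emph{block}, in the box $[0,16]\times[0,8]\times[0,1]$. It contains four generations of the tree with doubled edges, drawn without crossings by axis-parallel segments with rational endpoints. This is possible because every vertex has degree six. The two strands leading to its first vertex enter vertically at $(4,4,0)$ and $(12,4,0)$. The $32$ strands leading to the next generation leave vertically at the points $(2a-1,2b-1,1)$, $1\le a\le8$, $1\le b\le4$. The two strands of one edge, which we call partners, leave with the same $b$ and with $a=2i-1,2i$. Nothing else meets the boundary of the box. By adding detours, we make the strand entering at $(4,4,0)$ longer than its partner by $7$, and give all other partners equal lengths.

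Stage $0$ is the block without its entering strands. For $k\ge1$ put $d=2^k$ and $m=4^k$. Suppose that the strands leave stage $k-1$ at the horizontal positions
\[
(x,y)=d\,(a-\tfrac12,b-\tfrac12),\qquad1\le a\le2m,\quad1\le b\le m,
\]
with partners as above. In a layer of height $2md$, the strand at $(x,y)$ rises by $2md-x$, runs horizontally to $(8x,y)$, and rises to the top of the layer. Strands with larger $x$ turn at a lower height, so there are no crossings. A second such layer replaces $y$ by $8y$. In these two layers the lengths of partners differ by $7d$. The strands now arrive at the entrances of an $m\times m$ array of blocks scaled by $d$. These blocks cancel the difference in length and complete stage $k$. Their exits have the form required for stage $k+1$.

By subdividing segments of the block, we give all strands the same number $n_0\in4\mathbb N$ of segments. Stage $k$ contains generations $4k,\dots,4k+3$. Its segments have lengths between $c2^k$ and $C8^k$, and lie at distance at least $c2^k$ from all non-adjacent segments. All endpoints have a common denominator. We dilate the drawing by any multiple $D$ of four times that denominator.
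\end{proof}

\begin{proof}[Proof of Lemma \ref{l:junction}]
\textbf{Step 1: perfect walls.} We first realize $Q$ on a finite graph. To each contact $j$ attach a path $j=b_0,b_1,\dots,b_{4m}$, its \emph{bus}, with potential zero except for a free value $a_j$ at $b_{4m}$. Join each pair of buses by two further paths, the \emph{connectors}, attached at distinct sites of the form $b_{4l}$, $l\ge1$. A connector has potential $3$, except for a free value at its first site. The determinant $\Delta$ of its tridiagonal matrix is a nonconstant affine function of this value, and we require $\Delta\ne0$. Let $I$ consist of all these sites other than the contacts.

This graph has degree at most three, and the lengths of the connectors are arbitrary. So for all large $R$ it can be placed in $\Z^3$ without additional adjacencies, with $I$ and the terminals in $[-R,R]^3$, and with $b_1=Re$ for the contact $(R+1)e$.

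The equations at the odd sites of a bus determine the values at its even sites from the value at the contact. The values on the connectors are then determined. Finally, the equations at the even sites determine the values at the odd sites, starting from the far end. Thus $H_{II}$ is invertible. Without sources, the value at $b_{4l}$ equals that at $b_0$, and the terms of the quadratic form which contain odd sites cancel. So the Schur complement
\[
Q^\infty_{ij}=-H_{iI}H_{II}^{-1}H_{Ij}
\]
has the off-diagonal entries $-1/\Delta_1-1/\Delta_2$, where $\Delta_1,\Delta_2$ belong to the connectors joining $i$ and $j$. Its diagonal entries are $a_j$ plus terms depending only on the connectors. Hence there is a continuous choice of $q|_I$, defined for $\tilde Q$ in a small closed ball of symmetric matrices centred at $Q$, for which $Q^\infty=\tilde Q$. Its range is our compact set.

\textbf{Step 2: finite $\kappa$.} For $j$ on the wire with direction $e$, the choice of $\psi$ and $\mu$ gives $H\Psi_j=-\Psi_{j-e}-\Psi_{j+e}$, where $\Psi_{Re}$ is defined by translation. Therefore
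\[
H\Psi f=\Psi H_0f+\sum_{\text{contacts}}f(j)r_j,
\]
with $r_j=-\Psi_{Re}$ for $j=(R+1)e$, and $r_j=H\delta_j$ for a terminal. Let $g$, $z_I$, $z_W$ and $t$ be functions on the wires, interior sites, walls and contacts respectively. Consider the operator
\begin{equation}
(g,z_I,z_W,t)\mapsto H(\Psi g+z_I+\kappa^{-1}z_W)-\Psi t, \label{op}
\end{equation}
with the norm $\sup e^{|\alpha|}|\cdot|$ on both sides. As $\kappa\to\infty$ it converges in norm, uniformly in $\tilde Q$, to
\[
H_0g-\sum_eg((R+1)e)\delta_{Re}+Hz_I+z_W-t .
\]
This limit is invertible. Indeed, for a source $F$ the equations at $ne$, $n\ge R+2$, have the unique decaying solution
\begin{equation}
g(ne)=-F((n+1)e)+F((n+3)e)-\cdots,\qquad n>R. \label{sweep}
\end{equation}
The equations on $I$, on the contacts and on the walls then determine $z_I$, $t$ and $z_W$.

So \eqref{op} is invertible for large $\kappa$. Solving with the source $-r_j$, we obtain $k_j=\Psi g+z_I+\kappa^{-1}z_W$, which vanishes at terminals, and numbers $Q^\kappa_{ij}=t(i)$ such that $r_j+Hk_j=\sum_iQ^\kappa_{ij}\Psi_i$. This is \eqref{inter} with $Q^\kappa$ in place of $Q$. In the limit problem $g=0$ and $t(i)=Q^\infty_{ij}$. Thus $Q^\kappa$ is continuous in $\tilde Q$ and converges to $\tilde Q$ uniformly.

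\textbf{Step 3: symmetry of $Q^\kappa$.} Arbitrary values at the contacts extend to a bounded $f$ with $(H_0+Q^\kappa)f=0$ on the wires. Take two such functions $f,\tilde f$, and let $u,\tilde u$ be the corresponding functions in brackets in \eqref{inter}. Put $\varpi=\tilde f\,Q^\kappa f-f\,Q^\kappa\tilde f$, a function on the contacts.

By \eqref{inter}, the sum of $\tilde uHu-uH\tilde u$ over a large cube $[-n,n]^3$ equals the sum of $\varpi$ over the terminals. By Green's formula and $\sum\psi^2=1$, it also equals
\[
\sum_e\big(f(ne)\tilde f((n+1)e)-\tilde f(ne)f((n+1)e)\big)+o(1).
\]
By Green's formula for $H_0$, the displayed sum is minus the sum of $\varpi$ over the wire contacts. Hence the sum of $\varpi$ over all contacts is zero, and $Q^\kappa$ is symmetric.

The map $\tilde Q\mapsto Q^\kappa$ thus takes the ball into the symmetric matrices, and is uniformly close to the identity. By Brouwer's theorem it attains the value $Q$ for all large $\kappa$.
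\end{proof}

\begin{proof}[Proof of Lemma \ref{l:label}]
Give the terminals and interior sites of all the models distinct labels $n\ge2$. For each wire choose a wall $\beta_e$ adjacent to $(R+1)e$, and give it the label $1-n(Re)$. These labels are negative and distinct. The other walls, called ordinary, have label $0$.

Put $h_1=\mu-2-A_2\chi(0)$. The definition of $\chi$ gives $HX_j=2X_j-X_{j-e}-X_{j+e}+h_1\delta_j$. Summing along a wire, we get
\[
H\sum_{n>R}X_{ne}=h_1\sum_{n>R}\delta_{ne}+X_{(R+1)e}-X_{Re}.
\]
We look for
\[
\bar u=\sum_jX_j+\sum_{n(\alpha)\ge2}n(\alpha)\delta_\alpha+\Psi g+\sum_ea_e\delta_{\beta_e}+\kappa^{-1}z,
\]
with $g$ on the wires and $z$ on the ordinary walls, both $O(e^{-|\alpha|})$. We require only that $H\bar u=h_1$ on the wires and $H\bar u=0$ on the ordinary walls.

As for \eqref{op}, this linear system for $(g,a,z)$ converges in norm as $\kappa\to\infty$ to a triangular invertible one. In the limit, \eqref{sweep} determines $g$, the equation at $(R+1)e$ determines $a_e$, and the wall equations determine $z$. The limiting solution has $g=0$ and $a_e=1-n(Re)$. So for large $\kappa$ the system is solvable, and $\bar u(\alpha)-n(\alpha)\to0$ uniformly. At terminals $\bar u(\alpha)=n(\alpha)$ by construction. Each label other than $0$ and $1$ occurs at a single site $\alpha$, so we may define $q_n=q(\alpha)$ and $h_n=H\bar u(\alpha)$ there. With $q_0=\kappa$ and $q_1=\mu$, the lemma follows.
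\end{proof}

\begin{thebibliography}{99}
\bibitem{AA90} S. Aubry, G. Abramovici, Chaotic trajectories in the standard map. The concept of anti-integrability, Physica D 43 (1990), 199--219.
\bibitem{CT73} J.-M. Combes, L. Thomas, Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators, Comm. Math. Phys. 34 (1973), 251--270.
\bibitem{DS84} P. G. Doyle, J. L. Snell, Random Walks and Electric Networks, Mathematical Association of America, 1984.
\bibitem{GS01} Th. Gallay, S. Slijep\v{c}evi\'{c}, Energy flow in formally gradient partial differential equations on unbounded domains, J. Dynam. Differential Equations 13 (2001), 757--789.
\bibitem{GS15} Th. Gallay, S. Slijep\v{c}evi\'{c}, Distribution of energy and convergence to equilibria in extended dissipative systems, J. Dynam. Differential Equations 27 (2015), 653--682; arXiv:1212.1573.
\bibitem{L83} T. Lyons, A simple criterion for transience of a reversible Markov chain, Ann. Probab. 11 (1983), 393--402.
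\bibitem{MA94} R. S. MacKay, S. Aubry, Proof of existence of breathers for time-reversible or Hamiltonian networks of weakly coupled oscillators, Nonlinearity 7 (1994), 1623--1643.
\bibitem{P17} P. Pol\'{a}\v{c}ik, Convergence and quasiconvergence properties of solutions of parabolic equations on the real line: an overview, in: Patterns of Dynamics, Springer, 2017.
\bibitem{S00} S. Slijep\v{c}evi\'{c}, Extended gradient systems: dimension one, Discrete Contin. Dynam. Systems 6 (2000), 503--518.
\bibitem{S13} S. Slijep\v{c}evi\'{c}, The energy flow of dissipative systems on infinite lattices, arXiv:1301.3304 (whose numbering we follow); see also The energy flow of discrete extended gradient systems, Nonlinearity 26 (2013), 2051--2079.
\bibitem{Sm76} S. Smale, On the differential equations of species in competition, J. Math. Biol. 3 (1976), 5--7.
\end{thebibliography}

\end{document}
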